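\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Wk}{{\mathcal W}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Rk}{{\mathcal R}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\bfp}{{\mathbf p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[The circle problem for self-similar tilings]{Gaussian limit laws in the circle problem for self-similar tilings}
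\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ergodic integrals over Euclidean discs for planar self-similar tilings of Thue--Morse type, at the scale $\sqrt R$, far below the boundary term. We prove that they obey a central limit theorem along a set of radii of density one. When the second eigenvalue is large, a finitely-additive measure has to be subtracted first. The hypotheses hold for the Thue--Morse tiling, and for a proportion of the two-colour bijective substitutions that tends to one with the expansion factor. The main step is a central limit theorem for the planar wave equation with stationary data, which assumes no mixing.
\end{abstract}


\maketitle

\section{Introduction}

This paper is about the fluctuations of tile counts in a large disc, for a self-similar tiling of the plane. Here is the simplest case of our result. Let $s(k)$ be the sum of the binary digits of $k$, and consider the Gauss circle problem with Thue--Morse weights:
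\be \label{eq-intro}
\frac1{\sqrt R}\sum_{n\in\Z^2,\ |n-x|\le R}(-1)^{s(n_1)+s(n_2)}.
\ee
Choose the centre $x$ uniformly in a large square of the positive quadrant, and let the side of the square tend to infinity. We show that the resulting distribution of (\ref{eq-intro}) tends to a non-degenerate Gaussian law as $R\to\infty$ along a set of density one.

Let $\lam$ be the expansion factor of a planar self-similar tiling, and $\theta$ the second eigenvalue of its substitution matrix. Bufetov and Solomyak \cite{BS} expanded the ergodic integral over a domain of size $R$ in terms of finitely-additive measures, with an error of the order of the perimeter. For $\theta>\lam$ they deduced a limit theorem, whose limit law is compactly supported. For $|\theta|\le\lam$ the whole fluctuation is contained in their error term. On a disc one expects the tiles along the boundary to contribute about $\sqrt R$, and the problem is to find the law of this contribution. Square-root cancellation does not decide the answer. For the lattice $\Z^2$ the error in the circle problem has order $\sqrt R$ and its limit law is not Gaussian, by Heath-Brown \cite{HB} and Bleher, Cheng, Dyson and Lebowitz \cite{BCDL}; see also Dolgopyat and Fayad \cite{DF} for toral translations.

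The expansion of \cite{BS} was carried over to self-affine Delone sets by Schmieding and Trevi\~no \cite{ST}. The variance of counts in discs is studied under the name of hyperuniformity, and Roca \cite{Roca} has obtained upper bounds of the order of the perimeter for many self-similar tilings. In dimension one, eigenvalues of modulus one give Gaussian laws at a logarithmic scale, to which all orders of the hierarchy contribute equally \cite{BBH,PS}. The mechanism in (\ref{eq-intro}) is different, since a bounded number of orders carry almost all of the variance. We know of no earlier central limit theorem on Euclidean discs for a deterministic substitution tiling.

Our first main result (Theorem~\ref{th-main}) concerns bijective substitutions on squares of two colours. If $|\theta|<\lam^{1/2}$, the signed count in a disc, divided by $\sqrt R$, is asymptotically Gaussian. If $\lam^{1/2}<|\theta|<\lam^{3/2}$, the finitely-additive measure of \cite{BS} extends to discs, and the same is true after it is subtracted. We assume an inequality between three values of the correlation function. It holds for the Thue--Morse tiling and for asymptotically almost all substitutions of this kind (Proposition~\ref{prop-ex}).

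An integral over a large disc is, to leading order, a value of a solution of the wave equation. Our second main result (Theorem~\ref{th-wave}) gives conditions on a stationary random field under which the wave issued from it converges to a Gaussian field. It applies to arbitrary $\R^2$-actions. Such convergence is known for mixing initial data, see \cite{DKRS}. We assume instead a form of partial rigidity, which excludes mixing.

The difficulty is the lack of randomness. The sum (\ref{eq-intro}) is determined by $O(\log R)$ bits, so distant arcs of the circle are not independent. A single exceptional circle could also spoil the high moments. We therefore estimate only fourth moments, but we do so for matrix-valued waves, adapting the method of Guth, Wang and Zhang \cite{GWZ} (Section 4). This shows that every limit field has constant conditional covariances along the times of partial rigidity. In Section 5 we deduce that polynomials in the limit field carry a grading, like that of the Wiener chaos. The inequality between correlations then forces the canonical commutation relation, and hence the Gaussian law. Section 6 completes the proofs.

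\section{Preliminaries}

\subsection{Multipliers and waves.}
We write $e(s)=e^{2\pi is}$, $\chi_y(\xi)=e(y\cdot\xi)$ and $\wh k(\xi)=\int k(y)e(-y\cdot\xi)\,dy$. The closed disc of radius $R$ about the origin is $B_R$.

Let $\R^2$ act measurably on a probability space $(\Omega,\mu)$, preserving the measure, with Koopman operators $U_y$. The functional calculus $h\mapsto h(D)$ is defined by $U_y=\chi_y(D)$. Thus $\wh k(D)F=\int k(-y)U_yF\,dy$ for integrable $k$. Fix a bounded real function $f$ with $\|f\|_2=1$. Its spectral measure $\sigma$ is given by
$$
\wh\sigma(y)=\int\chi_y\,d\sigma=\int f\,U_yf\,d\mu .
$$
For $h,h'\in L^2(\sigma)$ put
$$
Z_t(h)=e(t|D|)h(D)f,\qquad X_t(h)=\sqrt2\,\re Z_t(h),\qquad \langle h,h'\rangle=\re\int h\ov{h'}\,d\sigma,
$$
and $\|h\|^2=\langle h,h\rangle$. A {\em multiplier} is a function in $C_c^\infty(\R^2\setminus\{0\})$.

Fix a smooth $\psi\ge0$, supported in $[-1/4,5/4]$, whose integer translates sum to one. For $n\ge2$ the functions
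$$
\psi_{n,i}(\xi)=\psi\bigl(2^n\arg(\xi)/2\pi-i\bigr),\qquad i\in\Z/2^n\Z,
$$
form a partition of unity adapted to the $2^n$ dyadic sectors.

\subsection{Local smoothing.}
Guth, Wang and Zhang \cite[Theorem 1.2]{GWZ} proved that a solution of the wave equation in the plane satisfies
$$
\|u\|_{L^4(\R^2\times[1,2])}\le C_\eps\bigl(\|u(\cdot,0)\|_{W^{\eps,4}}+\|\partial_tu(\cdot,0)\|_{W^{\eps-1,4}}\bigr)\qquad(\eps>0).
$$
Let $K\subset\R^2\setminus\{0\}$ be compact, and let $\tilde h$ be a multiplier equal to $1$ on $K$. Rescaling and summing over dyadic time intervals, we get
$$
\int_{-T}^T\|e(t|D|)\tilde h(D)F\|_4^4\,dt\le C_{\eps,K}T^{1+\eps}\|F\|_4^4\qquad(T\ge1)
$$
for $F\in L^4(\R^2)$. These operators are convolutions with integrable kernels, so by transference \cite{CW} the same bound holds in $L^4(\mu)$. Hence for every multiplier $h$ supported in $K$,
\be \label{eq-ls}
\int_{-T}^T\|Z_t(h)\|_4^4\,dt\le C_{\eps,K}T^{1+\eps}\|h(D)f\|_4^4\qquad(T\ge1).
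\ee

\subsection{Tilings of Thue--Morse type.}
See \cite[Section 2]{BS} for substitution tilings in general, and \cite{Frank,BG} for the class considered here. Let $\lam\ge2$ be an integer. A {\em pattern} is a non-constant function
$$
b:\{0,\ldots,\lam-1\}^2\to\{-1,1\}.
$$
The tiles are translates of the unit square, each carrying a sign. The substitution $\omega$ replaces a tile of sign $a$ by the $\lam\times\lam$ block with signs $ab$. Its $n$-th iterate produces the block $ab_n$, where $b_1=b$ and $b_{n+1}(\lam x+r)=b_n(x)b(r)$. We extend $b_n$ by zero to $\Z^2$; then $\wh b_n(\xi)=\prod_{j<n}\wh b(\lam^j\xi)$. The substitution matrix has eigenvalues $\lam^2$ and
$$
\theta=\sum_rb(r).
$$
The Thue--Morse tiling corresponds to $\lam=2$ and $b(r)=(-1)^{r_1+r_2}$.

Let $\Omega$ be the tiling space, $\mu$ its unique invariant probability measure, and $U_yF(\Tk)=F(\Tk-y)$. The measure $\mu$ is also invariant under $\omega$. We call $b$ {\em non-periodic} if no tiling in $\Omega$ has a non-zero period. In this case $\omega:\Omega\to\Omega$ is a bijection \cite{Sol}. Thus every tiling splits in a unique way into tiles of order $n$, of side $\lam^n$.

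The lower left corners $p$ of the tiles of $\Tk$ form a translate of $\Z^2$, and we denote their signs by $a_p$. For these systems, $f(\Tk)$ is the sign of the tile containing the origin.

\subsection{Correlations and diffraction.}
For $v\in\Z^2$ put
$$
\rho(v)=\int f\,U_vf\,d\mu,\qquad C_n(v)=\lam^{-2n}\sum_xb_n(x)b_n(x+v).
$$
Conditioning on the position of the origin in its tile of order $n$ gives
\be \label{eq-rec}
\rho(v)=\sum_{u\in\Z^2}C_n(v-\lam^nu)\rho(u),
\ee
where at most four terms are non-zero. In particular $\rho(\lam v)=\rho(v)$, and
\be \label{eq-weak}
\lim_{n\to\infty}\rho(\lam^nv+r)=\rho(v)\rho(r)\qquad(v,r\in\Z^2).
\ee
Let $\nu$ be the $\Z^2$-periodic measure on $\R^2$ with Fourier coefficients $\rho(v)$. The Fourier transform of (\ref{eq-rec}) is
\be \label{eq-scale}
\int F\,d\nu=\lam^{-4n}\int F(\lam^{-n}\xi)\,|\wh b_n(\lam^{-n}\xi)|^2\,d\nu(\xi)\qquad(F\ge0).
\ee
For bounded compactly supported $k$ put $J\wh k(\Tk)=\sum_pa_pk(-p)$. By Poisson summation, $J$ extends to an isometry $L^2(\nu)\to L^2(\mu)$ which carries multiplication by $\chi_y$ to $U_y$. Let $\varphi_0$ be Lebesgue measure on $[0,1)^2$. Then $f=J\wh\varphi_0$ and $\sigma=|\wh\varphi_0|^2\nu$.

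\section{Finitely-additive measures on discs and statement of the main theorems}

For a finite signed measure $\varphi$ on $[0,1)^2$ define
\be \label{eq-S}
S_R^\varphi(\Tk)=\sum_pa_p\,\varphi(B_R-p),\qquad\mbox{so that}\quad S^\varphi_R=J(\wh\varphi\,\wh1_{B_R}).
\ee
For $\varphi=\varphi_0$ this is the ergodic integral $\int_{B_R}f(\Tk-y)\,dy$. For a point mass it is a signed count, as in (\ref{eq-intro}).

If $\theta\ne0$, let $\varphi_n$ be the measure on $[0,1)^2$ with density $(\lam^2/\theta)^nb_n(\lfloor\lam^nx\rfloor)$. It has total mass one and gives the mass $\pm\theta^{-n}$ to each tile of order $-n$. We have
$$
\wh\varphi_n(\xi)\to\wh\varphi_\infty(\xi):=\prod_{j\ge1}\theta^{-1}\,\wh b(\lam^{-j}\xi),
$$
and the limit is an entire function. Put
$$
V(h)=\frac1{2\pi^2}\int|h(\xi)|^2|\xi|^{-3}\,d\nu(\xi).
$$

\begin{lemma} \label{lem-phi}
Let $\varphi$ be a probability measure on $[0,1)^2$.

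{\rm (i)} If $|\theta|<\lam^{1/2}$, then $V(\wh\varphi)<\infty$.

{\rm (ii)} If $\lam^{1/2}<|\theta|<\lam^{3/2}$, then $V(\wh\varphi-\wh\varphi_\infty)<\infty$. The limit
$$
\Phi_\Tk(B_R)=\lim_{n\to\infty}S_R^{\varphi_n}(\Tk)
$$
exists in $L^2(\mu)$ and equals $J(\wh\varphi_\infty\wh1_{B_R})$.
\end{lemma}

\begin{proof}
We have $|\wh b(\xi)|\le|\theta|+C|\xi|$. So (\ref{eq-scale}) gives $\nu(B_{\lam^{-n}})\le C_\vartheta\lam^{-4n}\vartheta^{2n}$ for every $\vartheta>|\theta|$. Since $\nu$ is periodic, $|\xi|^{-3}$ is integrable at infinity. This proves (i). It also shows that for $|\theta|<\lam^{3/2}$ we have $V(h)<\infty$ whenever $|h(\xi)|\le C\min(1,|\xi|)$. This applies to $\wh\varphi-\wh\varphi_0$ and to $\wh\varphi_1-\wh\varphi_0$. Next,
$$
(\wh\varphi_{n+1}-\wh\varphi_n)(\xi)=\theta^{-n}\,\wh b_n(\lam^{-n}\xi)\,(\wh\varphi_1-\wh\varphi_0)(\lam^{-n}\xi).
$$
By (\ref{eq-scale}), $V(\wh\varphi_{n+1}-\wh\varphi_n)=(\lam/\theta^2)^nV(\wh\varphi_1-\wh\varphi_0)$. Now (ii) follows from the bound $|\wh1_{B_R}(\xi)|^2\le CR|\xi|^{-3}$.
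\end{proof}

For $|\theta|>\lam$, the function $\Phi_\Tk(B_R)$ is the value on the disc of the finitely-additive measure of \cite{BS} associated with the eigenvector $(1,-1)$. Indeed, the tiles of order $-n$ that meet the circle contribute $O_R((\lam/|\theta|)^n)$ to $S_R^{\varphi_n}$.

We need the following assumption on the pattern.

\medskip

{\bf (B)} {\em There are $v,w\in\Z^2$ such that $0<|\rho(v+w)|<|\rho(v)|\,\rho(w)^2$.}

\begin{theorem} \label{th-main}
Let $b$ be a non-periodic pattern satisfying {\bf (B)}. There is a set $\Rk\subset(0,\infty)$ of density one with the following property. Let $\varphi$ be a probability measure on $[0,1)^2$, let $\Tk$ be distributed according to $\mu$, and let $R\to\infty$ in $\Rk$.

{\rm (i)} If $|\theta|<\lam^{1/2}$, then $R^{-1/2}S^\varphi_R(\Tk)$ converges in distribution to the centred Gaussian law of variance $V(\wh\varphi)$.

{\rm (ii)} If $\lam^{1/2}<|\theta|<\lam^{3/2}$, then $R^{-1/2}\bigl(S^\varphi_R(\Tk)-\Phi_\Tk(B_R)\bigr)$ converges in distribution to the centred Gaussian law of variance $V(\wh\varphi-\wh\varphi_\infty)$.

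In both cases the variance is positive.
\end{theorem}

Density one means that $\Rk\cap[0,T]$ has Lebesgue measure $T-o(T)$.

\begin{prop} \label{prop-ex}
The Thue--Morse pattern satisfies the hypotheses of case {\rm (i)}. As $\lam\to\infty$, so does a proportion $1-o(1)$ of the patterns with $|\theta|<\lam^{1/2}$. The hypotheses of case {\rm (ii)} are satisfied by a proportion $1-o(1)$ of all patterns.
\end{prop}

Theorem~\ref{th-main} is derived from a statement about a general action and a general function $f$, as in Subsection 2.1. We assume that the following power savings hold for some $\delta\in(0,1]$.

\medskip

{\bf (A1)} {\em For every multiplier $h$ we have $\sum_i\|(h\psi_{n,i})(D)f\|_4^4\le C_h2^{-\delta n}$.}

\smallskip

{\bf (A2)} {\em The $r$-neighbourhood of a $C^2$ arc with length and curvature at most $M$ has $\sigma$-measure at most $C_Mr^\delta$.}

\smallskip

{\bf (A3)} {\em The spectral measure of $f\,U_yf-\wh\sigma(y)$ gives the disc $B_r$ a mass of at most $C(1+|y|)r^\delta$.}

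\medskip

\noindent The general form of {\bf (B)} is as follows.

\medskip

{\bf (B$'$)} {\em There are $v_n,w_n\in\R^2$ and real numbers with $0<|\rho_2|<|\rho_1|\rho_3^2$ such that, weakly in $L^2(\mu)$,}
$$
U_{v_n}f\to\rho_1f,\qquad U_{v_n+w_n}f\to\rho_2f,\qquad U_{w_n}f\to\rho_3f .
$$

\begin{theorem} \label{th-wave}
Assume {\bf (A1)--(A3)} and {\bf (B$'$)}. There is a set $\Rk\subset(0,\infty)$ of density one such that, for every $h\in L^2(\sigma)$, the variable $X_t(h)$ converges in distribution to the centred Gaussian law of variance $\|h\|^2$ as $t\to\infty$ in $\Rk$.
\end{theorem}

\noindent {\bf Remarks.} 1. By linearity, Theorem~\ref{th-wave} gives joint convergence for any finite number of functions $h$. In particular, the whole field $y\mapsto U_yX_t(h)$ becomes Gaussian.

2. In case (ii) of Theorem~\ref{th-main} we have $\Phi_{\omega(\Tk)}(B_{\lam R})=\theta\,\Phi_\Tk(B_R)$, and $S^\varphi_R-\Phi(B_R)$ has norm $O(\sqrt R)$ in $L^2(\mu)$. Hence $\theta^{-n}S^\varphi_{\lam^nR}$ converges in distribution to $\Phi_\Tk(B_R)$. So on discs a limit law of the type found in \cite{BS} persists for all $|\theta|>\lam^{1/2}$ in this range, and the Gaussian term is the next one in the expansion.

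3. Theorem~\ref{th-main} does not cover $|\theta|=\lam^{1/2}$ or $|\theta|\ge\lam^{3/2}$. We do not know whether {\bf (B)} or the exceptional set of radii can be removed. We verify the hypotheses of Theorem~\ref{th-wave} only for the tilings of Subsection 2.3, and the use of the exponent $4$ confines the proof to the plane.

\section{Fourth moments of stationary waves}

In this section we assume {\bf (A1)--(A3)}. The goal is the law of large numbers in Proposition~\ref{prop-lln}.

Fix a Schwartz function $w_0$ on $\R$ such that $|w_0|\ge1$ on $[0,1]$ and $\wh w_0$ is supported in $[-1,1]$. For matrix-valued functions on $\Omega\times\R$ put
$$
\langle F,G\rangle_T=\frac1T\iint\tr(FG^*)\,|w_0(t/T)|^2\,d\mu\,dt,\qquad N_T(u)=\|u^*u\|_T^2=\|uu^*\|_T^2 .
$$
Thus $N_T$ is a fourth moment. By cyclicity of the trace,
\be \label{eq-regroup}
\|uv^*\|_T^2=\langle u^*u,v^*v\rangle_T\le N_T(u)^{1/2}N_T(v)^{1/2},
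\ee
and likewise $\|u^*v\|_T^2=\langle uu^*,vv^*\rangle_T$.

By the {\em spectrum} of $F$ we mean the support of the spectral measure of $w_0(t/T)F$ for the action of $\R^2\times\R$ on $L^2(\Omega\times\R)$. Functions with disjoint spectra are orthogonal. The spectrum of $Z(h)\ov{Z(h')}$ consists of points $(z,\tau)$ with
\be \label{eq-spec}
z=\xi-\eta,\qquad\bigl|\tau-(|\xi|-|\eta|)\bigr|\le1/T,\qquad\xi\in\operatorname{supp}h,\quad\eta\in\operatorname{supp}h'.
\ee
For $Z(h)Z(h')$ the differences $\xi-\eta$ and $|\xi|-|\eta|$ are replaced by sums. We shall use the identity
\be \label{eq-p}
|\xi|-|\eta|=(\xi-\eta)\cdot\bfp,\qquad\bfp=\bfp(\xi,\eta)=\frac{\xi+\eta}{|\xi|+|\eta|}.
\ee
If the angle between $\xi$ and $\eta$ is $O(a)$, then $1-|\bfp|=O(a^2)$.

\subsection{Almost orthogonality.}
Put $\gamma=\delta/100$ and let $2^n\le T^\gamma$. For $0\le k\le n$, let $\Dk_k$ be the dyadic partition of $\Z/2^n\Z$ into $2^k$ blocks. Two blocks of $\Dk_k$ are {\em neighbours} if they are equal or adjacent. They are {\em close} if at most two blocks separate them. Put $\psi_I=\sum_{i\in I}\psi_{n,i}$. For a matrix $m$ of multipliers and $u=Z(m)$, write $u_I=Z(m\psi_I)$.

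\begin{lemma} \label{lem-orth}
Let $u=Z(m)$ and $v=Z(m')$. Let $F_{IJ}=u_Iv_J^*$, or else $F_{IJ}=u_I^*v_J$. For sums over any set of close pairs from one partition $\Dk_k$,
$$
\Bigl\|\sum\Bigl(F_{IJ}-\int F_{IJ}\,d\mu\Bigr)\Bigr\|_T^2\le C\sum\|F_{IJ}\|_T^2+O(T^{-\delta/2}).
$$
The constant $C$ is absolute. The implied constant depends on $m$ and $m'$, but not on $n$, $k$ or the set of pairs.
\end{lemma}

\begin{proof}
Let $a=2^{-k}$ and $L=T^{1-2\gamma}$. Put $\Pi=\kappa(LD)$, where $\kappa$ is smooth, $0\le\kappa\le1$, $\kappa=1$ on $B_1$ and $\kappa=0$ outside $B_2$.

Suppose that $(z,\tau)$ lies in the spectrum of $(1-\Pi)F_{IJ}$. Then $1/(T|z|)\le T^{-2\gamma}\le a^2$. By (\ref{eq-spec}) and (\ref{eq-p}), some direction within $O(a)$ of the sector of $I$ makes with $z$ an angle whose cosine is $\tau/|z|+O(a^2)$. The function $\arccos$ is H\"older of order $1/2$, so this angle is determined up to its sign and an error $O(a)$. Hence the spectra of the functions $(1-\Pi)F_{IJ}$ have bounded overlap. This gives the first term on the right.

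Each entry of $\Pi F_{IJ}$ is a sum of terms $G=\Pi(Z_t(h)\ov{Z_t(h')})$. Here the derivatives of order $j$ of $h$ and $h'$ are $O(T^{\gamma j})$. In the variables $\eta$ and $\zeta=L(\xi-\eta)$, the symbol of this bilinear expression in $f$ is
$$
s(\eta,\zeta)=\kappa(\zeta)\,h(\eta+\zeta/L)\,\ov{h'(\eta)}\,e\bigl(t(|\eta+\zeta/L|-|\eta|)\bigr).
$$
It is supported in a fixed compact set. Its derivatives of order $j\le5$ are $O((1+|t|/T)^5T^{10\gamma})$. Fourier inversion in $\R^4$ gives
$$
G-\int G\,d\mu=\iint\wh s(y,y')\,U_{Ly'}\bigl(f\,U_{-y}f-\wh\sigma(-y)\bigr)\,dy\,dy'.
$$
Apply the spectral projection onto $B_{2/L}$, which fixes the left side. By {\bf (A3)},
$$
\Bigl\|G-\int G\,d\mu\Bigr\|_{L^2(\mu)}\le CL^{-\delta/2}\iint|\wh s|\,(1+|y|)^{1/2}\,dy\,dy'\le C(1+|t|/T)^5T^{10\gamma}L^{-\delta/2}.
$$
There are $O(T^\gamma)$ pairs, and $T^{11\gamma}L^{-\delta/2}\le T^{-\delta/4}$. This gives the second term.
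\end{proof}

\subsection{A matrix-valued estimate.}
For a matrix $m$ of multipliers put
$$
\Lambda_k(m)=\sum_S\Bigl(\Bigl\|\int_Sm^*m\,d\sigma\Bigr\|_{HS}^2+\Bigl\|\int_Smm^*\,d\sigma\Bigr\|_{HS}^2\Bigr),
$$
where $S$ runs over the $2^k$ dyadic sectors.

\begin{prop} \label{prop-nc}
Let $0<\eps<\delta$, and let $K\subset\R^2\setminus\{0\}$ be compact. For every matrix $m$ of multipliers supported in $K$,
$$
\limsup_{T\to\infty}N_T(Z(m))\le C_{\eps,K}\sum_{k\ge0}2^{\eps k}\Lambda_k(m).
$$
The constant does not depend on $m$ or on its size.
\end{prop}

This is a stationary, matrix-valued form of the wave envelope estimate \cite[Theorem 1.3]{GWZ}. The restriction to a thin annulus and the induction over angular scales in the proof come from that paper. The two terms of $\Lambda_k$ are the row and column norms of the noncommutative Khintchine inequality \cite{LP}. Operator-valued local smoothing with a logarithmic loss has been proved by Lai and Liu \cite{LL}; here we can afford no loss in $T$.

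\begin{proof}
Let $\ell>0$ be a small number, to be chosen in terms of $\eps$. The Hilbert--Schmidt norm is monotone on positive matrices. So by a partition of unity we may assume that $m$ is supported in an annulus $r_0\le|\xi|\le(1+\ell)r_0$ and in a sector of angle $1/10$. Let $u=Z(m)$, and let $n$ be the largest integer with $2^n\le T^\gamma$.

Let $\Wk_k$ be the set of pairs of blocks of $\Dk_k$ which are not neighbours, but whose parents in $\Dk_{k-1}$ are neighbours. Such pairs are close. Put
$$
E_k=\sum_{(I,J)\in\Wk_k}\bigl(\|u_Iu_J^*\|_T^2+\|u_I^*u_J\|_T^2\bigr).
$$
For $I\in\Dk_k$ we have the Whitney decomposition
\be \label{eq-whit}
u_I^*u_I=D_I+\sum_{k<j\le n}G_{I,j}.
\ee
Here $D_I$ is the sum of $u_i^*u_{i'}$ over neighbours $i,i'\in I$, and $G_{I,j}$ is the sum of $u_{I'}^*u_{J'}$ over the pairs of $\Wk_j$ contained in $I$.

Each term of $G_{I,j}$ has mean zero, so the mean of $D_I$ is $\int\psi_I^2m^*m\,d\sigma$. Fix $\delta'\in(\eps,\delta)$. By (\ref{eq-ls}) and {\bf (A1)}, applied to the entries of $m$, we have $\sum_iN_T(u_i)=O(2^{-\delta'n})$. Lemma~\ref{lem-orth} and (\ref{eq-regroup}) therefore give
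\be \label{eq-DG}
\sum_{I\in\Dk_k}\|D_I\|_T^2\le C\Lambda_k(m)+O(2^{-\delta'n}),\qquad
\sum_{I\in\Dk_k}\|G_{I,j}\|_T^2\le CE_j+O(2^{-10n}).
\ee
In this proof only the constants implied by $O(\cdot)$ in such error terms depend on $m$.

Now let $(I,J)\in\Wk_k$ and $a=2^{-k}$. Suppose that $\xi,\eta\in\operatorname{supp}(m\psi_I)$ and $\xi',\eta'\in\operatorname{supp}(m\psi_J)$ give the same point $(z,\tau)$ in (\ref{eq-spec}). With $\bfp=\bfp(\xi,\eta)$ and $\bfp'=\bfp(\xi',\eta')$ we have $|z\cdot(\bfp-\bfp')|\le2/T$. Use orthonormal coordinates with the first axis along $\bfp$. The angle between $\bfp$ and $\bfp'$ is comparable to $a$. So the first coordinate of $\bfp-\bfp'$ is at most $Ca^2$ in modulus, and the second is at least $ca$. Also $|z_1|\le C\ell r_0$ by (\ref{eq-p}). Hence, for large $T$,
$$
|z_2|\le C\ell r_0a+\frac C{aT}\le C'\ell r_0a .
$$
As $\xi$ and $\eta$ lie on opposite sides of the first axis, the angle between them is at most $C''\ell a$.

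In the terms of $G_{I,j}$ this angle is at least $2^{-j}$. So there is $k_0=k_0(\ell)$, tending to infinity as $\ell\to0$, with the following property. For $j<k+k_0$, the function $G_{I,j}$ is orthogonal to all terms of the decomposition (\ref{eq-whit}) of $u_J^*u_J$. The same holds with $I$ and $J$ interchanged. Thus
$$
\|u_Iu_J^*\|_T^2=\langle u_I^*u_I,u_J^*u_J\rangle_T=\Bigl\langle D_I+\sum_{j\ge k+k_0}G_{I,j},\ D_J+\sum_{j\ge k+k_0}G_{J,j}\Bigr\rangle_T .
$$
The same argument, with $u_Iu_I^*$ in (\ref{eq-whit}), applies to $\|u_I^*u_J\|_T^2$. By the Cauchy--Schwarz inequality with weights and (\ref{eq-DG}),
$$
E_k\le C\Lambda_k(m)+C_\eps\sum_{k+k_0\le j\le n}2^{\eps(j-k)/2}E_j+O(2^{-\delta'n}).
$$
Multiply by $2^{\eps k}$ and sum over $k\le n$. The finite number $\Sigma=\sum_k2^{\eps k}E_k$ then satisfies
$$
\Sigma\le C\sum_k2^{\eps k}\Lambda_k(m)+C'_\eps2^{-\eps k_0/2}\,\Sigma+o(1).
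$$
Choose $\ell$ so small that $C'_\eps2^{-\eps k_0/2}\le1/2$. This bounds $\Sigma$. Finally, (\ref{eq-whit}) and (\ref{eq-DG}) with $k=0$ give $N_T(u)\le C\Lambda_0(m)+C_\eps\Sigma+o(1)$.
\end{proof}

\subsection{A law of large numbers.}
Let $h=(h_\alpha)$ be a family of multipliers indexed by a finite probability space. Put
$$
d(h)=\E_{\alpha,\alpha'}\Bigl|\int h_\alpha\ov{h_{\alpha'}}\,d\sigma\Bigr|^2=\iint\bigl|\E_\alpha h_\alpha(\xi)\ov{h_\alpha(\eta)}\bigr|^2\,d\sigma(\xi)\,d\sigma(\eta).
$$

\begin{prop} \label{prop-lln}
For every compact $K\subset\R^2\setminus\{0\}$ and every $\eps_0>0$ there is $d_0>0$ with the following property. If all $h_\alpha$ and $h'_\alpha$ are supported in $K$ and bounded by $1$, and $d(h),d(h')\le d_0$, then
$$
\limsup_{T\to\infty}\bigl\|\E_\alpha\bigl[X_t(h_\alpha)X_t(h'_\alpha)-\langle h_\alpha,h'_\alpha\rangle\bigr]\bigr\|_T\le\eps_0 .
$$
\end{prop}

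\begin{proof}
We use Proposition~\ref{prop-nc} with $\eps=\delta^2/8$. By {\bf (A2)}, $\sigma(S\cap K)\le C2^{-\delta k}$ for a sector $S$ of angle $O(2^{-k})$. We have
$$
X(h_\alpha)X(h'_\alpha)=\re\bigl(Z(h_\alpha)\ov{Z(h'_\alpha)}\bigr)+\re\bigl(Z(h_\alpha)Z(h'_\alpha)\bigr).
$$
Fix a large $n$, and split both factors of each product by means of the partition $\psi_i=\psi_{n,i}$.

{\em Neighbouring sectors.} For each $\alpha$ we have $\sum_i\Lambda_k(h_\alpha\psi_i)\le C2^{-\delta\max(k,n)}$. Hence
$$
\limsup_{T\to\infty}\sum_iN_T(Z(h_\alpha\psi_i))\le C2^{-\delta n/2},
$$
and the same holds for $h'_\alpha$. Consider the sum of $Z(h_\alpha\psi_i)\ov{Z(h'_\alpha\psi_{i'})}$ over neighbours $i,i'$. Its mean is $\int h_\alpha\ov{h'_\alpha}\,d\sigma$. By Lemma~\ref{lem-orth} and (\ref{eq-regroup}), it differs from this mean by at most $C2^{-\delta n/4}+o(1)$ in norm. The corresponding sum without conjugation has norm at most $C2^{-\delta n/4}+o(1)$, because the spatial frequencies of its terms lie in sectors of bounded overlap. For large $n$ these contributions are less than $\eps_0/2$.

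{\em Separated sectors.} Now $n$ is fixed, and constants may depend on it. Fix $i,i'$ which are not neighbours. Let $\phi_c\ge0$ be a smooth partition of unity adapted to a grid of small mesh $r$, and put $\sigma_c=\int\phi_c\,d\sigma+r^2$. We must estimate $\sum_{c,c'}F_{cc'}$, where
$$
F_{cc'}=\E_\alpha\,Z(h_\alpha\psi_i\phi_c)\,\ov{Z(h'_\alpha\psi_{i'}\phi_{c'})},
$$
and the analogous sum without conjugation.

Fix $(z,\tau)$, and consider the pairs $(c,c')$ for which this point lies in the spectrum of $F_{cc'}$. Each of $c,c'$ determines the other up to $O(1)$ choices. For $T\ge1/r$, the cell $c$ contains a point $\xi$ at which $|\xi|\mp|\xi-z|$ is within $r$ of $\tau$. The gradient of this function at $\xi$ is $\xi/|\xi|-\eta/|\eta|$, where $\eta$ is the frequency in the cell $c'$. It is bounded away from zero, since the sectors are separated, and the second derivatives are bounded nearby. So all these cells $c$ lie within $O(r)$ of $O(1)$ arcs of bounded length and curvature. By {\bf (A2)}, the sum of their weights $\sigma_c$ is $O(r^\delta)$. Hence the sum of $(\sigma_c\sigma_{c'})^{1/2}$ over our pairs is $O(r^{\delta/2})$. The Cauchy--Schwarz inequality, applied at each point of the spectrum, gives
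\be \label{eq-caps}
\Bigl\|\sum_{c,c'}F_{cc'}\Bigr\|_T^2\le Cr^{\delta/2}\sum_{c,c'}\frac{\|F_{cc'}\|_T^2}{(\sigma_c\sigma_{c'})^{1/2}} .
\ee

Let $p_\alpha$ be the probability of $\alpha$. Define a matrix $m$ by
$$
m_{c\alpha}=\sigma_c^{-1/4}p_\alpha^{1/2}h_\alpha\psi_i\phi_c,
$$
and define $m'$ in the same way from $h'$ and $i'$. The last sum in (\ref{eq-caps}) is $\|Z(m)Z(m')^*\|_T^2$; in the case without conjugation, the transpose replaces the adjoint. In both cases it is at most $N_T(Z(m))^{1/2}N_T(Z(m'))^{1/2}$, by (\ref{eq-regroup}).

We estimate $\Lambda_k(m)$. The integral $\int_{S\cap K}\phi_c\phi_{c'}\,d\sigma$ is bounded both by $(\sigma_c\sigma_{c'})^{1/2}$ and by $C2^{-\delta k}$. Hence
$$
\sum_S\Bigl\|\int_Smm^*\,d\sigma\Bigr\|_{HS}^2\le\sum_{S,c,c'}\frac{(\int_{S\cap K}\phi_c\phi_{c'}\,d\sigma)^2}{(\sigma_c\sigma_{c'})^{1/2}}\le C\min(1,r^{-2}2^{-\delta k}).
$$
Since $\sum_c\sigma_c^{-1/2}\phi_c^2\le1/r$, we also have
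\begin{align*}
\sum_S\Bigl\|\int_Sm^*m\,d\sigma\Bigr\|_{HS}^2&\le r^{-2}\sum_S\iint_{S\times S}\bigl|\E_\alpha h_\alpha(\xi)\ov{h_\alpha(\eta)}\bigr|^2\,d\sigma\,d\sigma\\
&\le Cr^{-2}\min(d_0,2^{-\delta k}).
\end{align*}
For $d_0\le1$, Proposition~\ref{prop-nc} now gives $\limsup N_T(Z(m))\le C(r^{-\delta/4}+r^{-2}d_0^{1/2})$. The same bound holds for $m'$. So the upper limit of (\ref{eq-caps}) is at most $C(r^{\delta/4}+r^{-2}d_0^{1/2})$. Choose first $r$ and then $d_0$ small, and sum over the finitely many pairs $i,i'$.
\end{proof}

\section{A criterion for Gaussianity}

We now consider a real random field $X(h)$, indexed by the multipliers and $\R$-linear in $h$, with the following properties.

\medskip

{\bf (C1)} {\em $\E X(h)X(h')=\langle h,h'\rangle$, and the law of $X$ is invariant under the maps $h\mapsto\chi_yh$.}

\smallskip

{\bf (C2)} {\em The conclusion of Proposition~\ref{prop-lln} holds with $X$ in place of $X_t$ and the $L^2$ norm in place of $\limsup\|\cdot\|_T$.}

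\medskip

\noindent We realize $X$ on its canonical space. There $U_yX(h)=X(\chi_yh)$ defines a measure-preserving action. Note that {\bf (B$'$)} is a property of $\sigma$ alone: it says that $\chi_{v_n}$, $\chi_{v_n+w_n}$ and $\chi_{w_n}$ converge weakly in $L^2(\sigma)$ to the constants $\rho_1$, $\rho_2$ and $\rho_3$.

\begin{theorem} \label{th-gauss}
Under {\bf (C1)}, {\bf (C2)} and {\bf (B$'$)}, every $X(h)$ is a centred Gaussian variable.
\end{theorem}

This is in the spirit of the theorem of Foia\c s and Str\u atil\u a \cite{FS}, where an arithmetic property of the spectrum forces a stationary process to be Gaussian.

\subsection{Moves.}
A {\em move of type} $\rho$, where $0<|\rho|<1$, is a sequence $g=(g_N)$ of random vectors in $\R^2$, each taking finitely many values, such that $w_g=\chi_g-\rho$ satisfies
\be \label{eq-move}
\|\E_gw_g\|\to0,\qquad\iint\bigl|\E_gw_g(\xi)\ov{w_g(\eta)}\bigr|^2\,d\sigma\,d\sigma\to0\qquad(N\to\infty).
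\ee
Equivalently, $\E_g\chi_g(\xi)\to\rho$ and $\E_g\chi_g(\xi)\ov{\chi_g(\eta)}\to\rho^2$ in measure. So $-g$ is a move of the same type, and types multiply when independent moves are added.

A {\em triangle of type} $(\rho_1,\rho_2,\rho_3)$ is a random pair $g=(g_1,g_2)$, also depending on $N$, such that $g_1$, $g_2$ and $g_2-g_1$ are moves of types $\rho_1$, $\rho_2$ and $\rho_3$. Condition {\bf (B$'$)} provides a triangle. Indeed, if $|\rho_1|$ or $|\rho_3|$ were $1$, the corresponding convergence would be strong. This would give $\rho_2=\rho_1\rho_3$, contrary to the inequality in {\bf (B$'$)}. So all three moduli are less than $1$. Pass to a subsequence along which, in each of the three weakly null sequences $\chi-\rho$, the $j$-th term has inner product at most $2^{-j}$ in modulus with all earlier terms. Then take $g=(v_n,v_n+w_n)$, with $n$ uniform in $\{1,\ldots,N\}$.

We use an unlimited supply of moves and triangles, independent of each other and of $X$. All objects below depend on $N$, and may depend on finitely many of these variables. An object is {\em free of $g$} if it does not depend on $g$. From now on, a multiplier $h$ is such an object; it is required to be uniformly bounded and supported in a fixed compact set. A {\em scalar} is a uniformly bounded real object that does not depend on $X$. We write $\E_g$ for the average over $g$, and $\E$ for the total expectation. The notation $A\approx B$ means that $\E(A-B)^2\to0$ as $N\to\infty$.

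For a move $g$ of type $\rho$ and $h$ free of $g$, put
$$
W_g(h)=X(w_gh)=U_gX(h)-\rho X(h).
$$
By (\ref{eq-move}), $\E_gW_g(h)\approx0$. Moreover, the family $cw_gh$, indexed by the values of $g$, has $d(cw_gh)\to0$ for every scalar $c$, uniformly in the other variables. So {\bf (C2)} gives
\be \label{eq-cov}
\E_g\bigl[W_g(h)W_g(h')\bigr]\approx(1-\rho^2)\langle h,h'\rangle .
\ee
For a triangle $g$ it gives, in the same way,
\be \label{eq-cov2}
\E_g\bigl[c\,W_{g_i}(h)W_{g_j}(h')\bigr]\approx\E_g\bigl[c\,\langle w_{g_i}h,w_{g_j}h'\rangle\bigr].
\ee

The next lemma uses a tail argument of Bryc and Pluci\'nska \cite{BP}.

\begin{lemma} \label{lem-mom}
For every $p<\infty$ we have $\|X(h)\|_p\le C_p\|h\|$.
\end{lemma}

\begin{proof}
Fix a deterministic $h$ with $\|h\|=1$, and a move $g$ of type $\rho$. Put $X=X(h)$, $X'=U_gX$ and $\pi(s)={\mathbb P}(|X|>s)$. By (\ref{eq-cov}) and Chebyshev's inequality,
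$$
\limsup_{N\to\infty}{\mathbb P}\bigl(|X|>s,\ |X'-\rho X|\ge y\bigr)\le\pi(s)/y^2 .
$$
Using $-g$, we get the same bound with $X$ and $X'$ interchanged.

Suppose that $|X|>2s/|\rho|$. If $|X'|\le s$, then $|X'-\rho X|\ge s$. Otherwise both $|X|$ and $|X'|$ exceed $s$. In that case the identity
$$
(X-\rho X')+\rho(X'-\rho X)=(1-\rho^2)X
$$
shows that one of the two differences has modulus at least $(1-\rho^2)s$. Hence $\pi(2s/|\rho|)\le Cs^{-2}\pi(s)$. By iteration, $\pi(s)\le C_ks^{-2k}$ for every $k$.
\end{proof}

\subsection{Levels.}
By {\em polynomials} we mean the objects obtained from the scalars and the variables $X(h)$ by sums, products and averages $\E_g$. They are bounded in every $L^p$ by Lemma~\ref{lem-mom}, so the relation $\approx$ is preserved by products.

For a move $x$ put $P_xA=\E_xU_xA$, where $x$ is replaced by an independent copy if $A$ depends on it. These operators commute, and $P_{-x}$ is the adjoint of $P_x$. A polynomial $A$ has {\em level} $k\in\Z$ if $P_xA\approx\rho^kA$ for every move $x$, where $\rho$ is the type of $x$.

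The following facts are immediate. Polynomials of negative level are $\approx0$. If $A$ and $B$ have different levels, then $\E AB\to0$. Levels are preserved by $U_g$, by $\E_g$, and by multiplication by scalars. Scalars have level $0$, and $X(h)$ has level $1$. By (\ref{eq-cov}),
\be \label{eq-two}
X(h)X(h')-\langle h,h'\rangle\quad\mbox{has level }2.
\ee

\begin{lemma} \label{lem-level}
Let $A$ have level $k$.

{\rm (i)} If $A$ and $h$ are free of the move $g$, then $W_g(h)A$ has level $k+1$.

{\rm (ii)} For every $h$, the product $X(h)A$ is a sum of polynomials of levels $k+1$ and $k-1$.
\end{lemma}

\begin{proof}
(i) Let $x,x'$ be new independent copies of a move of type $\rho$. We have
$$
P_x(W_g(h)A)-\rho\,W_g(h)P_xA=\E_x\bigl[W_g(w_xh)\,U_xA\bigr].
$$
The mean square of the right side is
$$
\E\Bigl[U_xA\cdot U_{x'}A\cdot\E_g\bigl[W_g(w_xh)W_g(w_{x'}h)\bigr]\Bigr].
$$
By (\ref{eq-cov}), the inner average is asymptotic to a constant times $\langle w_xh,w_{x'}h\rangle$. This is $\approx0$ by (\ref{eq-move}).

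(ii) Put $F=X(h)A$. Let $g$ be a new move, of type $\rho$. By (i), the polynomial
$$
\E_gU_g\bigl(W_{-g}(h)A\bigr)=X(h)P_gA-\rho P_gF\approx-\rho\,(P_g-\rho^{k-1})F
$$
has level $k+1$. Thus, for any moves $g$ and $x$ of types $\rho$ and $\rho'$,
$$
(P_x-\rho'^{\,k+1})(P_g-\rho^{k-1})F\approx0 .
$$
Interchanging the two moves, we see that $(P_g-\rho^{k+1})F$ has level $k-1$. Finally, $F$ is a linear combination of $(P_g-\rho^{k-1})F$ and $(P_g-\rho^{k+1})F$.
\end{proof}

It follows that every polynomial $A$ is a finite sum of components $[A]_j$ of level $j$. They are unique up to $\approx$, and can be chosen free of any variable of which $A$ is free. A product of $k$ factors $X(h)$ has only the levels $k,k-2,\ldots$.

\subsection{Conditional fourth moments.}
Let $g=(g_1,g_2)$ be any triangle, of type $(\rho_1,\rho_2,\rho_3)$, and write $W_i=W_{g_i}$. Consider the polynomials
$$
\Bk=\Bigl[\E_g\prod_{l=1}^4W_{i_l}(h_l)\Bigr]_2,\qquad i_l\in\{1,2\},
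$$
where the $h_l$ are free of $g$ and bounded by $1$. Let $\beta_j$ be the supremum of $\limsup_N\|\Bk\|_2$ over all choices in which exactly $j$ of the indices $i_l$ equal $2$. It is finite by Lemma~\ref{lem-mom}.

\begin{lemma} \label{lem-beta}
There are constants $q\ge0$ and $C$, independent of the triangle, such that

{\rm (i)} $\beta_0=q\rho_1^2(1-\rho_1^2)$ and $\beta_4=q\rho_2^2(1-\rho_2^2)$;

{\rm (ii)} $\beta_1=|\kappa|\beta_0$, where $\kappa=(\rho_3-\rho_1\rho_2)/(1-\rho_1^2)$;

{\rm (iii)} $\beta_1^2\le C\beta_0\beta_2$ and $\beta_2^2\le C\beta_0\beta_4$.
\end{lemma}

\begin{proof}
(i) For $S\subset\{1,2,3,4\}$ put $X_S=\prod_{l\in S}X(h_l)$. For a move $x$ of type $\rho$,
$$
\E_x\prod_lW_x(h_l)\approx\sum_S\sum_j(-\rho)^{4-|S|}\rho^j\,X_{S^c}[X_S]_j=F_0+\rho^2F_2+\rho^4F_4 .
$$
The polynomials $F_i$ do not depend on the move or on $\rho$. The constant term $F_0=[X_{\{1,2,3,4\}}]_0$ has level $0$. Setting $\rho=1$ in the double sum gives $F_0+F_2+F_4\approx0$. So the component of level $2$ is $\rho^2(1-\rho^2)[F_2]_2$, which proves (i).

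(ii) Put $W=W_2(h_4)-\kappa W_1(h_4)$. By the choice of $\kappa$,
$$
U_{-g_1}W=W_{g_2-g_1}(h_4)+(\kappa\rho_1-\rho_2)W_{-g_1}(h_4).
$$
Let $A$ and $B$ be free of $g$, of levels $k$ and $j$. By Lemma~\ref{lem-level}(i), $WB$ has level $j+1$ and $W\,U_{g_1}A$ has level $k+1$. We cannot have both $j+1=k$ and $k+1=j$. Hence $\E[W\cdot U_{g_1}A\cdot B]\to0$. By linearity this holds for all polynomials $A,B$ free of $g$. The product $\prod_{l\le3}W_1(h_l)$ is a sum of terms $U_{g_1}A\cdot B$. Therefore $\E_g[W\prod_{l\le3}W_1(h_l)]\approx0$, which proves (ii).

(iii) Put
$$
Y=W_{i_1}(h_1)W_{i_2}(h_2)-\langle w_{g_{i_1}}h_1,w_{g_{i_2}}h_2\rangle,
$$
and define $Y'$ in the same way from the last two factors. Both have level $2$ by (\ref{eq-two}). The two parts of Lemma~\ref{lem-level} show that
\be \label{eq-YA}
\mbox{if $A$ is free of $g$ and has level $k$, then $YA$ has only the levels $k$ and $k+2$.}
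\ee
Testing against such $A$, we see that $\E_g[YY']$ has only the levels $0$ and $2$. By (\ref{eq-cov2}), its component of level $2$ is $\Bk$.

Fix once and for all a move of some type $\rho_0$, and let $x,x'$ be new independent copies of it. Put $\Delta_x=U_x-\rho_0^2$ and
$$
\Kk(Y,Y')=\E_g\bigl[\Delta_xY\cdot\Delta_{x'}Y'\bigr].
$$
This is a combination of four expressions of the form $\E_g[YY']$, so it has only the levels $0$ and $2$. We claim that the level $0$ is absent. Write $Y=X(k)X(k')-\langle k,k'\rangle$. Then
$$
\Delta_xY=X(\chi_xk)W_x(k')+\rho_0X(k')W_x(k)-(1-\rho_0^2)\langle k,k'\rangle .
$$
The factor $\Delta_{x'}Y'$ has level $2$ and is free of $x$. By Lemma~\ref{lem-level}, its product with $\Delta_xY$ has only the levels $2$ and $4$. This proves the claim. Consequently
\be \label{eq-K}
\limsup_{N\to\infty}\|\Kk(Y,Y')\|_2\le4\beta_j,
\ee
where $j$ is the number of indices $i_l$ equal to $2$.

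If $A$, $B$ and $B'$ have level $2$ and are free of $x$, then
$$
\E[A\cdot\Delta_xB\cdot U_xB']\approx(\rho_0^2-\rho_0^4)\,\E[ABB'].
$$
Applying this twice, we get
$$
\E\bigl[\Kk(Y,Y')\,U_{x+x'}\Bk\bigr]\approx(\rho_0^2-\rho_0^4)^2\,\E[YY'\Bk]\approx(\rho_0^2-\rho_0^4)^2\|\Bk\|_2^2 .
$$
Hence $\|\Bk\|_2\le C\|\Kk(Y,Y')\|_2+o(1)$.

Fix all variables except $g$, $x$ and $x'$. Then $\Delta_xY$ and $\Delta_{x'}Y'$ are the kernels of operators $M$ and $M'$, from functions of $g$ to functions of the move. The kernel of $MM'^*$ is $\Kk(Y,Y')$. As in (\ref{eq-regroup}),
$$
\|MM'^*\|_{HS}^2\le\|MM^*\|_{HS}\,\|M'M'^*\|_{HS}.
$$
Averaging over the remaining variables gives
$$
\|\Kk(Y,Y')\|_2^2\le\|\Kk(Y,Y)\|_2\,\|\Kk(Y',Y')\|_2 .
$$
Apply this to the indices $(1,1,1,2)$ and $(1,1,2,2)$, and use (\ref{eq-K}). This proves (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{th-gauss}.}
We first show that $q=0$. Lemma~\ref{lem-beta} gives $\kappa^4\beta_0^4\le C\beta_0^3\beta_4$. If $q>0$, then every triangle satisfies
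$$
\kappa^4\rho_1^2(1-\rho_1^2)\le C\rho_2^2 .
$$
Apply this to the sum of $m$ independent copies of the triangle given by {\bf (B$'$)}. Its type is $(\rho_1^m,\rho_2^m,\rho_3^m)$. Since $|\rho_1\rho_2|<|\rho_3|$, the corresponding $\kappa$ is asymptotic to $\rho_3^m$. Letting $m\to\infty$, we obtain $\rho_3^4\rho_1^2\le\rho_2^2$, which contradicts {\bf (B$'$)}. Thus $q=0$.

Now fix a deterministic multiplier $h$ with $\|h\|=1$, and put $X=X(h)$. Let $g=g_1$, $\rho=\rho_1$ and $Y=W_g(h)^2-\|w_gh\|^2$. By (\ref{eq-K}), $\Kk(Y,Y)\approx0$. Let $A$ be free of $g$ and have level $k$. By (\ref{eq-YA}),
$$
\E_x\bigl[\Delta_xY\cdot U_xA\bigr]\approx(\rho_0^k-\rho_0^{k+2})[YA]_k .
$$
The mean square of the left side is $\E[\Kk(Y,Y)\,U_xA\,U_{x'}A]$, which tends to zero. So $YA$ has level $k+2$. Also, by (\ref{eq-move}),
$$
\|w_gh\|^2=1-\rho^2-2\rho\langle w_gh,h\rangle\approx1-\rho^2 .
$$
Hence, for every $B$ of level $k$ which is free of $g$,
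\be \label{eq-last}
\E\bigl[\bigl((U_gX-\rho X)^2-(1-\rho^2)\bigr)\,A\cdot U_gB\bigr]\to0 .
\ee

Define $a^\pm A=[XA]_{k\pm1}$. These play the role of creation and annihilation operators, compare \cite{AB}. Put $s_\pm=\E[a^\pm A\cdot a^\pm B]$, so that $\E[X^2AB]\approx s_++s_-$. Expanding the square shows that the left side of (\ref{eq-last}) is, up to $o(1)$,
\begin{multline*}
\rho^k(1+\rho^2)(s_++s_-)-2\rho\,(\rho^{k+1}s_++\rho^{k-1}s_-)-\rho^k(1-\rho^2)\,\E AB\\
=\rho^k(1-\rho^2)\,(s_+-s_--\E AB).
\end{multline*}
Since $s_\pm\approx\E[a^\mp a^\pm A\cdot B]$ and $B$ is arbitrary, we obtain the commutation relation
$$
a^-a^+A-a^+a^-A\approx A .
$$
Let $H_k=(a^+)^k1$. By induction, $a^-H_k\approx kH_{k-1}$, so that $XH_k\approx H_{k+1}+kH_{k-1}$. Thus $H_k\approx{\rm He}_k(X)$, where ${\rm He}_k$ is the monic Hermite polynomial. As $H_k$ has level $k$, we get $\E\,{\rm He}_k(X)=0$ for all $k\ge1$. So $X$ has the moments of the standard Gaussian law, which is determined by its moments. \qed

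\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{th-wave}.}
Let $S\subset(0,\infty)$ be a Borel set of positive upper density. Choose $T_j\to\infty$ such that $S\cap[0,T_j]$ has measure at least $cT_j$. Consider $X_t$ as a random field, with $t$ uniform in $S\cap[0,T_j]$ and independent of the point of $\Omega$. Its $L^2$ norms are then bounded by $c^{-1/2}$ times the norms $\|\cdot\|_{T_j}$. Since $\|X_t(h)\|_2\le\sqrt2\,\|h\|$ and $L^2(\sigma)$ is separable, the finite-dimensional distributions converge along a subsequence to those of a linear field $X$.

The law of $X$ is invariant under $h\mapsto\chi_yh$, because $\mu$ is invariant. We have
$$
\int X_t(h)X_t(h')\,d\mu=\langle h,h'\rangle+\re\int e(2t|\xi|)h(\xi)h'(-\xi)\,d\sigma(\xi).
$$
By {\bf (A2)}, $\sigma$ vanishes on circles. So the last term tends to zero in quadratic mean over $t$, by Wiener's lemma. For each multiplier the fourth moments are bounded, by Proposition~\ref{prop-nc}. Therefore the covariances converge, and {\bf (C1)} holds. Property {\bf (C2)} follows from Proposition~\ref{prop-lln} and Fatou's lemma. By Theorem~\ref{th-gauss}, $X$ is Gaussian.

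Fix a multiplier $h$, a bounded continuous real function $\phi$, and $\eps>0$. Let $S$ be the set of $t$ for which $\int\phi(X_t(h))\,d\mu$ exceeds the Gaussian value by more than $\eps$. By what we have just proved, $S$ has density zero. The same applies to $-\phi$. A diagonal argument gives one set $\Rk$ of density one which works for a countable dense set of $h$ and a countable convergence-determining set of $\phi$. The bound $\|X_t(h)\|_2\le\sqrt2\,\|h\|$ extends the conclusion to all of $L^2(\sigma)$. \qed

\subsection{Verification of the power savings.}
In this subsection $b$ is any non-periodic pattern.

\begin{lemma} \label{lem-decay}
There is $\delta_0\in(0,1]$ such that, for all unit vectors $\bfe$ and all $H\ge1$,
$$
\frac1H\int_0^H|\wh\sigma(s\bfe)|\,ds\le CH^{-\delta_0}.
$$
\end{lemma}

\begin{proof}
Let $r\in[0,\lam^m]^2$ be an integer vector. The four sums defining $C_m(r-\lam^mc)$, $c\in\{0,1\}^2$, run over rectangles which partition the block of order $m$. Hence
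$$
\sum_c|C_m(r-\lam^mc)|\le1 .
$$
We claim that for large $m$ the inequality is strict whenever $r_1\in\{1,2\}$. If equality holds, then $b_m(x)=\pm b_m(x+r-\lam^mc)$, with a constant sign, on each rectangle. One of the rectangles has both sides at least $\lam^m/2$, and $r-\lam^mc\notin\lam^2\Z^2$. If this happened for infinitely many $m$, compactness would give a tiling with two different decompositions into tiles of order $2$. This contradicts the injectivity of $\omega$.

Fix such an $m$, and put $M(v)=\max_{c\in\{0,1\}^2}|\rho(v+c)|$. Let $u\in\Z^2$ and $r\in[0,\lam^m)^2$. By (\ref{eq-rec}), $M(\lam^mu+r)\le M(u)$. If $r_1=1$, then $M(\lam^mu+r)\le\kappa M(u)$, with a fixed $\kappa<1$. So for $v_1\ge0$ we have $M(v)\le\kappa^j$, where $j$ is the number of digits $1$ in the expansion of $v_1$ in base $\lam^m$. The average of this bound over $0\le v_1<\lam^{mk}$ is $(1-(1-\kappa)\lam^{-m})^k$.

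Finally, $\wh\sigma(y)$ is a convex combination of the values $\rho(\lfloor y\rfloor+c)$, so that $|\wh\sigma(y)|\le M(\lfloor y\rfloor)$. This proves the lemma when $\bfe_1\ge|\bfe_2|$. The other cases follow by exchanging the coordinates and using that $\wh\sigma$ is even.
\end{proof}

\begin{lemma} \label{lem-A}
Conditions {\bf (A1)--(A3)} hold.
\end{lemma}

\begin{proof}
{\bf (A2)}. By Lemma~\ref{lem-decay} and the Fej\'er kernel, a strip of width $r$ has $\sigma$-measure $O(r^{\delta_0})$. Now $\nu$ is periodic, and $\nu\le C\sigma$ on $[-1/2,1/2]^2$. So the intersection of such a strip with any unit square has $\nu$-measure $O(r^{\delta_0})$.

Choose $n$ with $\lam^{-2n}\asymp r$, and divide the plane into squares $Q$ of side $\lam^{-n}$. In each $Q$, the $r$-neighbourhood of the arc is covered by $O_M(1)$ strips of width $r$. By (\ref{eq-scale}), its $\nu$-measure in $Q$ is at most
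$$
C_M\,\lam^{-4n}\lam^{-\delta_0n}\sup_Q|\wh b_n|^2 .
$$
The trigonometric polynomial $\wh b_n$ has degree less than $\lam^n$. By the large sieve inequality, the sum of $\sup_Q|\wh b_n|^2$ over one period is $O(\lam^{4n})$. Since $\sigma\le\nu$, this gives {\bf (A2)} with the exponent $\delta_0/2$.

{\bf (A3)}. Let $p_j(\Tk)\in\R^2/\lam^j\Z^2$ be the position of the origin in its tile of order $j$. It is uniformly distributed, and $p_j(\Tk-y)=p_j(\Tk)+y$. Regard $b_j$ as a step function on this torus, and put $\Psi_y(p)=b_j(p)b_j(p+y)$. Then
\be \label{eq-per}
f\,U_yf=\Psi_y\circ p_j\quad\mbox{unless $p_j$ is within $|y|$ of the boundary of the block.}
\ee
The exceptional set has measure $O(|y|\lam^{-j})$. The spectral measure of $\Psi_y\circ p_j$ is carried by $\lam^{-j}\Z^2$. For $r<1$, choose $j$ with $r<\lam^{-j}\le\lam r$. This gives {\bf (A3)} with the exponent $1$.

{\bf (A1)}. Put $a=2^{-n}$, $H=a^{-\delta_0/32}$ and $L=1/(aH)$, and choose $j$ with $\lam^j\asymp H^2$. Call a unit vector $\bfe$ {\em good} if
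$$
|k\cdot\bfe|\ge H^{20}/L\quad\mbox{for all $k\in\Z^2$ with $0<|k|\le H^5$.}
$$
By the Erd\H os--Tur\'an--Koksma inequality \cite{KN}, a segment of length $L$ in a good direction has discrepancy $O(H^{-5})$ with respect to boxes in $\R^2/\lam^j\Z^2$. The function $\Psi_y$ is constant on each of $O(H^4)$ boxes. So by (\ref{eq-per}), for $|y|\le H$, the average of $f\,U_yf$ along such a segment of an orbit is $\wh\sigma(y)+O(1/H)$. Van der Corput's inequality and Lemma~\ref{lem-decay} now give
\be \label{eq-vdc}
\Bigl\|\frac1L\int_0^LU_{s\bfe}f\,ds\Bigr\|_\infty^2\le\frac CH\int_0^H|\wh\sigma(s\bfe)|\,ds+\frac CH+\frac{CH}L\le CH^{-\delta_0}.
\ee

Write $h\psi_{n,i}=\wh k_i$ and $f_i=\wh k_i(D)f$. Let $\bfe^i$ be a unit vector perpendicular to the axis of the $i$-th sector. Then $\|k_i\|_1\le C_h$ and $\|\partial_{\bfe^i}k_i\|_1\le C_ha$. So $\|f_i\|_\infty\le C_h$, and $f_i$ differs by $O(La)=O(1/H)$ from its average along a segment of length $L$ in the direction $\bfe^i$. If $\bfe^i$ is good, then (\ref{eq-vdc}) gives $\|f_i\|_\infty^2\le C_hH^{-\delta_0}$.

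Each of the $O(H^{10})$ vectors $k$ excludes two arcs of directions, of length $O(H^{21}a)$. So there are $O(H^{31})$ indices $i$ for which $\bfe^i$ is not good. For these we use the bound $\|f_i\|_2^2\le C_ha^{\delta_0}$, which comes from the estimate for strips. Since $\sum_i\|f_i\|_2^2\le C_h$, we obtain
$$
\sum_i\|f_i\|_4^4\le\sum_i\|f_i\|_\infty^2\|f_i\|_2^2\le C_h\bigl(H^{-\delta_0}+H^{31}a^{\delta_0}\bigr)\le C'_h\,a^{\delta_0^2/32}. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}.}
By (\ref{eq-weak}), $\chi_{\lam^nv}\to\rho(v)$ weakly in $L^2(\sigma)$. So {\bf (B)} implies {\bf (B$'$)}, with $v_n=\lam^nv$ and $w_n=\lam^nw$. By Lemma~\ref{lem-A}, Theorem~\ref{th-wave} applies.

Let $h=\wh\varphi$ in case (i), and $h=\wh\varphi-\wh\varphi_\infty$ in case (ii). By (\ref{eq-S}) and Lemma~\ref{lem-phi}, the variable under study is $J(R^{-1/2}h\wh1_{B_R})$, and $V(h)<\infty$. The asymptotics of the Bessel function give
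$$
R^{-1/2}\,\wh1_{B_R}(\xi)=\pi^{-1}|\xi|^{-3/2}\bigl(\cos(2\pi R|\xi|-3\pi/4)+o(1)\bigr).
$$
The error is uniformly bounded and tends to zero for each $\xi\ne0$.

The zero set of a non-zero real-analytic function lies in a countable union of $C^2$ arcs. It is $\nu$-null by the proof of {\bf (A2)}. So we may define
$$
h_1=\frac{e(-3/8)}{\sqrt2\,\pi}\,|\xi|^{-3/2}\,\frac h{\wh\varphi_0}\in L^2(\sigma),\qquad\|h_1\|^2=V(h).
$$
The function $J(|\xi|^{-3/2}h)$ is real. By dominated convergence,
$$
J(R^{-1/2}h\wh1_{B_R})-X_R(h_1)\to0\quad\mbox{in }L^2(\mu).
$$
The limit law now follows from Theorem~\ref{th-wave}.

To prove that $V(h)>0$, it is enough to show that the analytic function $h$ is not identically zero. This is clear in case (i). In case (ii), the equality $\wh\varphi=\wh\varphi_\infty$ would express $\varphi$ as the sum of its images under the maps $x\mapsto(x+r)/\lam$, with coefficients $b(r)/\theta$. These images are carried by disjoint sets, and some coefficient is negative. This is impossible for a probability measure. \qed

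\subsection{Proof of Proposition~\ref{prop-ex}.}
For $u\in\Z$ write $\rho(u)=\rho((u,0))$ and $C(u)=C_1((u,0))$. Then (\ref{eq-rec}) gives
\be \label{eq-row}
\rho(\lam u+r)=C(r)\rho(u)+C(\lam-r)\rho(u+1),\qquad0\le r\le\lam .
\ee

The Thue--Morse pattern is non-periodic and has $\theta=0$. For it, $\rho(2u)=\rho(u)$ and $\rho(2u+1)=-\frac12(\rho(u)+\rho(u+1))$. We find $\rho(128)=\rho(1)=-\frac13$, $\rho(3)=\frac13$ and $\rho(5)=0$. At $u=9,17,33$ the values are $\frac16,\frac1{12},\frac18$. At $u=11,21,41,81,161$ they are $-\frac16,\frac1{12},-\frac1{24},\frac1{48},-\frac1{96}$. Since $\frac1{96}<\frac18\cdot\frac19$, condition {\bf (B)} holds with $v=(33,0)$ and $w=(128,0)$.

Now let the signs $b(r)$ be independent and uniform. For fixed $r\ne0$, the products $b(x)b(x+r)$ are independent uniform signs. By Hoeffding's inequality, $\max_{r\ne0}|C_1(r)|<1/4$ outside an event of exponentially small probability. In that case (\ref{eq-rec}) and $\rho(\lam v)=\rho(v)$ give $|\rho(v)|<1$ for all $v\ne0$. So $b$ is non-periodic.

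By (\ref{eq-row}), the matrix
$$
M_r=\begin{pmatrix}C(r)&C(\lam-r)\\C(r+1)&C(\lam-r-1)\end{pmatrix}
$$
maps the column $(\rho(u),\rho(u+1))$ to the column $(\rho(\lam u+r),\rho(\lam u+r+1))$. Let $\mathcal E$ be the event that $C(1)\ne0$ and $0<(\tr M_r)^2<\det M_r$ for some $r$. On $\mathcal E$, the eigenvalues of $M_r$ are not real. Their ratio is not a root of unity, because $(\tr M_r)^2/\det M_r$ is rational and not an integer. So all orbits of $M_r$ on the projective line are dense. Also $\rho(1)\ne0$ by (\ref{eq-row}). Hence $0<|\rho(u+1)|<|\rho(u)|\rho(1)^2$ for some $u$, which is {\bf (B)}.

Fix $k$, and put $r_i=\lfloor\lam/3\rfloor+2i$ for $1\le i\le k$. The entries of the matrices $\lam M_{r_i}$ are normalized sums over the $\lam$ independent rows of $b$. They are uncorrelated, and their variances tend to $2/3$ or $1/3$. By Lyapunov's theorem, they converge jointly to independent non-degenerate Gaussian variables. Each of the $k$ independent limit matrices satisfies $0<\tr^2<\det$ with the same positive probability. Likewise $\lam C(1)$ has a non-degenerate Gaussian limit. Since $k$ is arbitrary, ${\mathbb P}(\mathcal E)\to1$. As $\theta/\lam$ is asymptotically standard Gaussian, the assertion about case (ii) follows.

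For case (i), note that $\mathcal E$ is unchanged when a row of $b$ is multiplied by $-1$. Condition on the rows up to sign. Outside an event of exponentially small probability, at least $\lam/10$ of the row sums exceed $\lam^{1/2}$ in modulus. The conditional probability of $|\theta|<\lam^{1/2}$ is then $O(\lam^{-1/2})$, by the Littlewood--Offord--Erd\H os inequality. So the probability that $|\theta|<\lam^{1/2}$ and $\mathcal E$ fails is $o(\lam^{-1/2})$. On the other hand, ${\mathbb P}(|\theta|<\lam^{1/2})\ge c\lam^{-1/2}$. This completes the proof. \qed

\end{document}
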